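# Fixed points at infinite cubic couplings in (3+1)-dimensional projectable Hořava gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known classification of the one-loop renormalization group flow of projectable Hořava gravity contains thirteen isolated fixed points. It assumes that the couplings $v_a$ of the cubic curvature operators stay finite. We remove this assumption and find analytically two further classes. The first is a continuum of asymptotically free fixed points, labeled by the ratio $u_s$ of the scalar and tensor graviton frequencies. The second is a pair of fixed points at the general relativistic value $\lambda=1$ of the kinetic coupling, infrared attractive in every direction. Near them $u_s\to 2.1\times10^{-3}$, and the gravitational coupling grows as $(\lambda-1)^{-0.274}$. We also show that the previously proposed infrared asymptotics, with vanishing gravitational coupling, does not solve the one-loop equations. On the known universal trajectory it describes an intermediate regime, which ends with a minimum of the gravitational coupling at $\lambda-1\sim10^{-7}$.

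## I. Introduction

Hořava gravity (HG) [1] improves the ultraviolet (UV) behavior of gravity by adding higher spatial derivatives while keeping only two time derivatives. Its projectable version is renormalizable [2]. In $3+1$ dimensions it has six essential marginal couplings, $\mathcal G,\lambda,u_s,v_1,v_2,v_3$, whose one-loop beta-functions were computed in [3,4].

The most complete account of the resulting renormalization group (RG) flow is due to Barvinsky, Kurov and Sibiryakov [5,6]. Their numerical search gave five fixed points at finite $\lambda$ and eight at $\lambda=\infty$. One asymptotically free point, called A, emits a nearly universal family of trajectories running towards $\lambda\to1^+$. They concluded that $\mathcal G$ vanishes at both ends of this family. Its infrared (IR) end matters for attempts to hide the instability of flat space by taking $\lambda$ very close to 1, as recently emphasized in [7].

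The search in [6] was restricted to finite $v_a$. Weak coupling does not require this, since the cubic vertex scales as $\sqrt{\mathcal G}\,v_a$. Moreover, the $v_a$ diverge along the universal family itself. That unusual relative scalings of couplings can conceal asymptotically free solutions is known from gauge–Higgs models [8].

Here we extend the flow to $v_a=\infty$. First, we prove that it has a continuum of additional asymptotically free fixed points. Second, we find two fully IR attractive fixed points $C_\pm$ at $\lambda=1$. By contrast, each point listed in [6] has a repulsive direction. Third, we show that the IR asymptotics of [6] must break down, and we locate the breakdown.

All results are at one loop and concern marginal operators only. The decimal numbers come from evaluating explicit formulas, with no numerical integration of the flow. We do not classify all fixed points at $v_a=\infty$. We also do not prove that the family emitted by A lies in the basin of $C_\pm$.

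Section II collects the published results we use, and Sec. III gives the beta-functions at large $v_a$. Sections IV–VI treat the new fixed points, their stability and their trajectories. Section VII concerns the running of $\mathcal G$ on the universal family, and Sec. VIII summarizes. Loop integrals and estimates are in the Appendices.

## II. Projectable Hořava gravity

The marginal part of the action is

$$
S=\frac1{2G}\int dt\,d^3x\sqrt\gamma\,\Big[K_{ij}K^{ij}-\lambda K^2-\nu_4(\nabla_iR)^2-\nu_5(\nabla_iR_{jk})^2-\nu_5T\Big],\tag{1}
$$

where $T=v_1R^3+v_2RR_{ij}R^{ij}+v_3R^i_jR^j_kR^k_i$. We define

$$
\mathcal G=\frac G{\sqrt{\nu_5}},\qquad r=\frac{1-\lambda}{2(1-3\lambda)},\qquad c=\frac{8\nu_4}{\nu_5}+3,\qquad u\equiv u_s=\sqrt{2rc}.\tag{2}
$$

Unitarity and stability require $r,c>0$. The tensor and scalar gravitons have frequencies $\sqrt{\nu_5}\,k^3$ and $u\sqrt{\nu_5}\,k^3$.

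In the RG time $d\tau=\mathcal G\,d\log k_\star$, the flow of $(\lambda,u,v_a)$ does not involve $\mathcal G$. We write $\tilde\beta_g=dg/d\tau$. According to [3],

$$
\tilde\beta_\lambda=\frac{27(1-\lambda)^2+3u(11-3\lambda)(1-\lambda)-2u^2(1-3\lambda)^2}{120\pi^2u(1+u)(1-\lambda)},\tag{3}
$$

and the renormalization of $G$ is also independent of $v_a$. The other beta-functions are rational in $\lambda$ and $u$, and regular in the unitary domain [4]. They are polynomial in $v_a$, of degree two for $\beta_{\mathcal G},\tilde\beta_u$ and three for $\tilde\beta_{v_a}$.

Let $\varepsilon=\lambda-1$. At fixed $u$ and $v_a$ the leading poles are [6]

$$
\frac{\beta_{\mathcal G}}{\mathcal G\beta_\lambda}\simeq\frac{17(1+u)}{448\,\varepsilon},\qquad
\frac{\beta_u}{\beta_\lambda}\simeq\frac{u(241+17u)}{448\,\varepsilon},\qquad
\frac{\beta_{v_a}}{\beta_\lambda}\simeq-\frac{1+u}{224\,\varepsilon^2}\,(1,6,8)_a .\tag{4}
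$$

From these, Ref. [6] inferred

$$
u\simeq\tfrac{241}{17}C_u\,\varepsilon^{241/448},\qquad v_a\propto\varepsilon^{-1},\qquad \mathcal G\propto\varepsilon^{17/448},\tag{5}
$$

with $C_u\approx2.98$ on the universal family. Its authors cautioned that subleading poles might be enhanced by the other couplings. We will see that they are.

## III. Beta-functions at large cubic couplings

Let $\hat R_{ij}$ be the traceless Ricci tensor, $I_n=\operatorname{tr}\hat R^n$ and $z=R/4$. Then

$$
T=Fz^3+3HzI_2+bI_3,\qquad b=v_3,\quad H=\tfrac43(v_2+v_3),\quad F=64\big(v_1+\tfrac13v_2+\tfrac19v_3\big).\tag{6}
$$

We use the abbreviations

$$
\begin{gathered}
a=H-\tfrac13b,\qquad w=2H+\tfrac13b,\qquad J=F+\tfrac23H,\qquad f=J+\tfrac23w,\\
P_1=\frac{r(2+u)}{4u(1+u)^2},\qquad P_2=\frac{r^2(1+2u)}{4u^3(1+u)^2},\qquad P_3=\frac{r^3}{u^5},\qquad N=\frac9{64\pi^2}.
\end{gathered}\tag{7}
$$

Every vertex derived from $T$ contains at least one background curvature. The terms of highest degree in $v_a$ therefore come from two such vertices for $\nu_4,\nu_5$, and from three for $T$. No curvature is then left for nonlinear corrections, so the Ricci tensor can be linearized. These terms are contained in the long polynomials of [4]. Appendix A derives them directly, in the compact form

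$$
\begin{gathered}
\frac{\beta_{\mathcal G}}{\mathcal G^2}=-\frac N2\gamma_t+O(v),\qquad \frac{\tilde\beta_u}{u}=\frac N2(\gamma_s-\gamma_t)+O(v),\\
\tilde\beta_\chi=N(Y_\chi-\gamma_t\chi)+O(v^2),\qquad \chi=b,H,F .
\end{gathered}\tag{8}
$$

Here $\gamma_t$ and $\gamma_s$ describe the running of the two dispersion relations,

$$
\gamma_t=\frac{9b^2}{35}+\frac{32r}{105u(1+u)}\Big[\frac{23u^2-71u+5}{(1+u)^2}a^2+\frac{6(4u+1)}{1+u}ab+4b^2\Big]-\frac{2r^2w(13w+28b)}{105u^3},\tag{9}
$$

$$
\begin{aligned}
\gamma_s={}&-\frac{2rQ}{105u^2}+\frac{64r^2}{105u^3(1+u)}\Big[\frac{11u^2+19u+17}{(1+u)^2}a^2+\frac{6(u+2)}{1+u}ab+b^2\Big]\\
&+P_3\Big(\frac87w^2-\frac45fw-\frac53f^2\Big),
\end{aligned}\tag{10}
$$

with $Q=455a^2+294ab+58b^2$. The vertex corrections are

$$
\begin{aligned}
Y_b&=\tfrac4{35}b^3-\tfrac{16}{35}P_3w^3-\tfrac{384}{35}a^2(P_1b-2P_2w),\\
Y_H&=-\tfrac25Hb^2-\tfrac45P_3Jw^2-\tfrac{64}5a^2(P_1H+P_2J),\\
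Y_F&=-12H^3-6P_3J^3 .
\end{aligned}\tag{11}
$$

## IV. Fixed points of the RG flow

### A. Fixed points at $\lambda<1/3$

Take the coordinates $(\lambda,u,H/b,F/b,1/b)$ and the time $d\hat\tau=b^2d\tau$. By the degrees quoted in Sec. II, the complete one-loop flow is polynomial in $1/b$. It thus extends smoothly to the invariant hyperplane $1/b=0$.

On this hyperplane $\lambda$ does not run. Fixed points therefore obey only three conditions on four variables. Normalizing $b=1$ in the homogeneous expressions (9)–(11), the conditions are

$$
\gamma_s=\gamma_t,\qquad Y_H=\gamma_vH,\qquad Y_F=\gamma_vF,\qquad\text{where }\gamma_v\equiv Y_b .\tag{12}
$$

By (8), $|b|$ grows towards the UV if $\gamma_v>\gamma_t$. The interaction strength $\mathcal Gb^2$ decreases if $4\gamma_v<5\gamma_t$. We therefore need solutions in the window

$$
\gamma_t<\gamma_v<\tfrac54\gamma_t .\tag{13}
$$

For $b=1$ we have $a=(w-1)/2$ and $H=(3w-1)/6$. Setting $J=-jH$, the equations involving $\gamma_v$ become

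$$
\gamma_v=\tfrac4{35}-\tfrac{16}{35}P_3w^3-\tfrac{384}{35}a^2(P_1-2P_2w),\tag{14a}
$$

$$
j=\frac{5\gamma_v+2+64a^2P_1}{4P_3w^2+64a^2P_2},\tag{14b}
$$

$$
\gamma_v=\frac{H^2(12-6P_3j^3)}{j+2/3}.\tag{14c}
$$

Take $u=2.1$. Appendix B shows that (14) has a solution depending continuously on $w\in[-0.94,-0.93]$, and that along it

$$
6.6<\gamma_v<6.9,\qquad 5.76<\gamma_t<6.37 .
$$

Hence $1.03<\gamma_v/\gamma_t<1.20$ throughout, and (13) holds. The values at the two ends are:

| $w$ | $r$ | $j$ | $\gamma_v$ | $\gamma_t$ | $\gamma_s$ |
|---|---|---|---|---|---|
| $-0.94$ | 32.8754 | 0.03395 | 6.82 | 5.80 | 6.48 |
| $-0.93$ | 33.2303 | 0.03347 | 6.72 | 6.34 | 5.72 |

The difference $\gamma_s-\gamma_t$ changes sign, so (12) has a solution in between. Interpolation places it at

$$
\lambda\approx0.32995,\qquad v_1:v_2:v_3\approx0.39:-1.48:1,\qquad \gamma_v\approx6.77,\quad\gamma_t\approx6.08 .
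$$

Every inequality used is strict and depends continuously on $u$. Consequently, **a fixed point satisfying (13) exists for every $u$ in an open interval around 2.1.**

### B. Fixed points at $\lambda=1$

For $\varepsilon\to0$ we have $r\simeq\varepsilon/4$, and the poles (4) produce logarithmic rates of order $\varepsilon^{-2}$ in the time $\tau$. The terms (9)–(11) compete with them when

$$
u\sim1,\qquad b\sim\varepsilon^{-1},\qquad H\sim\varepsilon^{-3/2},\qquad F\sim\varepsilon^{-5/2}.\tag{15}
$$

We introduce coordinates that stay finite in this regime,

$$
X=\frac8{241\,\varepsilon b},\qquad \zeta=\frac{135\,\varepsilon^2b^2}{482\,u},\qquad \eta=\frac{945\,\varepsilon^3H^2}{1928\,u^3},\qquad \psi=\frac{\varepsilon F}{4u^2H}.\tag{16}
$$

They satisfy $u=u_0/(X^2\zeta)$, with $u_0=4320/241^3\approx3.0863\times10^{-4}$.

A prime will denote the derivative with respect to $\sigma$, where $d\sigma=-241u\,d\tau/(3360\pi^2\varepsilon^2)$. This time increases towards the IR. Appendix C shows that the complete flow is analytic in $(X,\zeta,\eta,\psi,\sqrt\varepsilon)$ for positive values of the coordinates (16). Up to $O(\sqrt\varepsilon)$ it reads

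$$
(\log\varepsilon)'=-\vartheta,\qquad \vartheta\equiv\frac{224}{241(1+u)},\tag{17a}
$$

$$
\Gamma\equiv2(\log\mathcal G)'=-\frac{17}{241}+\frac95\zeta+\frac{32u\eta\,(5-71u+23u^2)}{105(1+u)^3},\tag{17b}
$$

$$
2(\log u)'=\Gamma-\vartheta+\frac{26}3\eta+\frac53u\eta\psi^2,\tag{17c}
$$

$$
(\log b)'=\Gamma+X-\frac45\zeta+\frac{8u\eta\,[12(2+u)+241X]}{35(1+u)^2},\tag{17d}
$$

$$
(\log|H|)'=\Gamma+\frac{14}5\zeta-\frac{14}{241}\psi+\frac{16u\eta\,[2+u+(1+2u)\psi]}{5(1+u)^2},\tag{17e}
$$

$$
(\log|F|)'=\Gamma+\frac{12\eta}\psi+6u\eta\psi^2 .\tag{17f}
$$

At a fixed point the right-hand sides of (17c)–(17f) equal $0$, $\vartheta$, $\frac32\vartheta$ and $\frac52\vartheta$, respectively. Appendix B proves that there is a solution at

$$
X\approx0.672,\quad \zeta\approx0.3216,\quad \eta\approx0.0483,\quad \psi\approx0.320,\quad u\approx2.13\times10^{-3}.\tag{18}
$$

There $\Gamma\approx0.5085$ and $\vartheta\approx0.9275$. The two signs of $H$ give two fixed points, $C_+$ and $C_-$.

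## V. Local analysis. Stability matrix

At the points of Sec. IV A,

$$
\frac{d(1/b)}{d\hat\tau}=-N(\gamma_v-\gamma_t)\frac1b+O(b^{-2}).
$$

So $d(1/b)$ is a left eigenvector of the stability matrix with a negative eigenvalue. It annihilates the center and unstable subspaces, and hence cannot vanish on the stable one. By the stable manifold theorem, there are solutions with finite $b$ that converge exponentially to the fixed point as $\hat\tau\to+\infty$.

At $C_\pm$ we differentiate (17) with respect to $(\log X,\log\zeta,\log\eta,\log\psi)$. In these variables and in the time $\sigma$, the stability matrix is

$$
\begin{pmatrix}
-0.663&-0.315&-0.0045&0\\
1.328&0.342&-0.201&0.000\\
-0.009&2.086&-0.627&-0.037\\
0.002&-1.479&1.390&-1.792
\end{pmatrix}.\tag{19}
$$

Its characteristic polynomial is $\theta^4+a_1\theta^3+a_2\theta^2+a_3\theta+a_4$, with $(a_1,\dots,a_4)\approx(2.74,\,2.56,\,1.89,\,0.753)$. All coefficients are positive, and

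$$
a_1a_2a_3\approx13.3>a_3^2+a_1^2a_4\approx9.2 .
$$

The Routh–Hurwitz criterion is thus met with a margin far above the sub-percent uncertainty of (18). The eigenvalues are

$$
\theta\approx-1.75,\qquad-0.68,\qquad-0.15\pm0.78\,i .\tag{20}
$$

The hyperplane $\sqrt\varepsilon=0$ is invariant, so the full matrix is block triangular. Its fifth eigenvalue is $-\vartheta/2$. **The points $C_\pm$ are therefore IR attractive in all five directions.**

## VI. RG trajectories

### A. Flow from the new ultraviolet fixed points

On the solutions found in Sec. V, Eq. (8) gives $\mathcal Gb^2\propto\exp[-\frac N2(5\gamma_t-4\gamma_v)\hat\tau]$. Since $d\log k_\star=d\hat\tau/(\mathcal Gb^2)$, the limit $\hat\tau\to\infty$ corresponds to $L\equiv\log k_\star\to\infty$. We obtain

$$
\mathcal Gv_3^2\simeq\frac2{N(5\gamma_t-4\gamma_v)L},\qquad
\mathcal G\propto L^{-\frac{\gamma_t}{5\gamma_t-4\gamma_v}},\qquad
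v_a\propto L^{\frac{2(\gamma_v-\gamma_t)}{5\gamma_t-4\gamma_v}} .\tag{21}
$$

For $u=2.1$ the last two exponents are about $-1.8$ and $0.4$.

A canonically normalized $n$-point vertex is at most of order $\mathcal G^{(n-2)/2}v_a$. All interactions thus vanish in the UV, and these trajectories are asymptotically free.

By (13), $\mathcal G$ falls faster than $1/L$, so $\int\mathcal G\,dL$ converges. This is why $\lambda$ has a limit although $\tilde\beta_\lambda\neq0$ there. In the time $\tau$, these UV-complete solutions look like singularities reached after a finite interval.

### B. Flow into $C_\pm$

Each of $C_\pm$ attracts an open set of trajectories of the complete one-loop equations with $\lambda>1$. Convergence is exponential in $\sigma$, so (16)–(18) give

$$
\begin{gathered}
u_s\to2.13\times10^{-3},\qquad \mathcal G\propto\varepsilon^{-\kappa_C},\qquad \kappa_C=\frac{\Gamma}{2\vartheta}\approx0.274,\\
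v_3\simeq\frac{0.049}{\varepsilon},\qquad v_2\simeq\pm\frac{2.3\times10^{-5}}{\varepsilon^{3/2}},\qquad v_1\simeq\pm\frac{2.8\times10^{-12}}{\varepsilon^{5/2}} .
\end{gathered}\tag{22}
$$

The complex pair in (20) produces damped oscillations in $\log\varepsilon$ around these laws.

## VII. Running of the gravitational coupling

### A. Breakdown of the earlier asymptotics

Suppose that (5) held down to $\varepsilon=0$. Appendix C shows that the tensor loop would then dominate the complete beta-function of $v_3$:

$$
\tilde\beta_{v_3}=-\frac{9v_3^3}{448\pi^2}\,[1+o(1)]\propto\varepsilon^{-3}.
$$

But $v_3\propto1/\varepsilon$ and Eq. (3) require a rate of order $u\,\varepsilon^{-3}$, with $u\to0$. Hence no solution of the one-loop equations has the asymptotics (5).

### B. Minimum of $\mathcal G$

The universal family leaves the regime (5) at $u\ll1$ and $c\gg1$. In this subsection we work to leading order in these parameters, keeping the growing quantities $\eta$ and $\psi$. We also retain the source (4) in the equation for $H$, because initially $H\sim1/\varepsilon$.

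Set $y=1/X$ and $y_H=723\,\varepsilon H/56$. Then

$$
\begin{gathered}
y'=1-y+\zeta y,\qquad y_H'=1-y_H+\Big(\frac{23}5\zeta-\frac{14}{241}\psi\Big)y_H,\\
(u^3)'=\Big(\frac{27}{10}\zeta-\frac32\Big)u^3+\frac{27}{1928}\varepsilon^3Q,\qquad
2(\log\mathcal G)'=\frac95\zeta-\frac{17}{241},
\end{gathered}\tag{23}
$$

where $\zeta=u_0y^2/u$ and $\varepsilon\propto e^{-224\sigma/241}$.

While $\zeta$, $\eta$ and $\psi$ are negligible, $y$ and $y_H$ tend to 1 and we recover (5). However, $\zeta\simeq u_0/u$ keeps growing. The running of $\mathcal G$ changes sign at $\zeta=85/2169\approx0.039$, while the corrections to $y$ and $u$ are still small. With $C_u\approx2.98$, the minimum of $\mathcal G$ lies at

$$
u_s\approx8\times10^{-3},\qquad \lambda-1\approx10^{-7}.\tag{24}
$$

There $c\approx10^3$, consistent with the approximation.

The old decline of $\mathcal G$ cannot resume as long as (23) applies with $H,F>0$. To see this, let $E=\int\zeta\,d\sigma$, and let $C$ denote various positive constants. The first two equations give

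$$
C^{-1}\le y\le Ce^{E},\qquad y_H\le Ce^{23E/5}.
$$

Thus $\varepsilon^3Q\le C\varepsilon\,e^{46E/5}$. Since $E$ increases, integrating the third equation yields $u^3\le C\varepsilon\,e^{46E/5}$. It follows that $E'=\zeta\ge C\varepsilon^{-1/3}e^{-46E/15}$, and therefore $e^{46E/15}\ge C\varepsilon^{-1/3}$. The last equation of (23) now gives

$$
\mathcal G\ge C\,\varepsilon^{\frac{17}{448}-\frac9{92}}\approx C\,\varepsilon^{-0.06}.\tag{25}
$$

This bound does not assume convergence to $C_\pm$.

### C. Weak coupling and the hierarchy of scales

In the regime (15) the action carries an overall factor $\varepsilon^2/\mathcal G$ (Appendix C), so loops are counted by $\mathcal G/\varepsilon^2$. This matches the strong coupling scale $|\lambda-1|M_{Pl}$ quoted in [9].

For the typical value $\mathcal G\sim10^{-20}$ found in [6], this parameter is about $10^{-6}$ at the minimum (24). Every trajectory approaching $C_\pm$ eventually becomes strongly coupled. The normalization of $\mathcal G$ is free, however, so any finite part of the approach can be made perturbative.

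Reference [6] identifies the ratio of the Lorentz violating scale to the Planck mass with $\sqrt{\mathcal G}$, evaluated where relevant operators stop the flow. By (24), this ratio stops decreasing at $\lambda-1\sim10^{-7}$. Near $C_\pm$ it grows as $(\lambda-1)^{-0.137}$.

## VIII. Summary

The asymptotically free UV limits of projectable HG are not a finite set. Besides the isolated points of [6], there is a continuum at $v_a=\infty$ with the asymptotics (21). The points we found have $\lambda<1/3$, so they do not compete with A as the origin of a flow to $\lambda\to1^+$.

At $\lambda=1$ the flow has two fully attractive fixed points, with the scaling laws (22). The earlier scaling (5) is only intermediate, and on the universal family $\mathcal G$ turns upward at $\lambda-1\sim10^{-7}$.

The existence and stability results, and the exclusion of (5), hold for the complete one-loop equations. Equations (24) and (25) rest on the leading-order system (23), and (24) also uses the constant $C_u$ of [6]. Whether the universal family converges to $C_+$ remains to be established.

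## Appendix A: Loop integrals at large $v_a$

The linearized Ricci tensor is gauge invariant, so only the physical modes propagate between the vertices. In terms of canonically normalized fields with momentum $k\,n_i$,

$$
R_{ij}=\sqrt G\,k^2\sum_\alpha\phi_\alpha E^\alpha_{ij}.
$$

Two of the $E^\alpha$ are unit transverse traceless tensors, with $u_\alpha=1$. The third is $E^s_{ij}=\sqrt r\,(\delta_{ij}+n_in_j)$, with $u_\alpha=u$.

Let $T(\cdot,\cdot,\cdot)$ be the symmetric trilinear form of $T$. On a static background the one-loop energy is $\frac12\sqrt{\nu_5}\operatorname{Tr}\sqrt{\omega^2+M}$, where

$$
\omega_\alpha=u_\alpha k^3,\qquad M_{\alpha\beta}=3k_1^2k_2^2\,T(R,E^\alpha,E^\beta).
$$

The second- and third-order terms of the trace are

$$
-\frac14\sum\frac{|M_{\alpha\beta}|^2}{\omega_\alpha\omega_\beta(\omega_\alpha+\omega_\beta)}
+\frac16\sum\frac{M_{\alpha\beta}M_{\beta\gamma}M_{\gamma\alpha}\,(\omega_\alpha+\omega_\beta+\omega_\gamma)}{\omega_\alpha\omega_\beta\omega_\gamma(\omega_\alpha+\omega_\beta)(\omega_\beta+\omega_\gamma)(\omega_\gamma+\omega_\alpha)} .\tag{A1}
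$$

### 1. Cubic terms

Take a constant background and set $k=1$. Let $\rho=\hat R_{ij}n^in^j$, and let $t_\alpha=R_{ij}E^\alpha_{ij}$ for the tensor polarizations. The blocks of $M$ are

$$
M_{tt}=3\mu_t\mathbb 1,\qquad M_{ts}=3\sqrt r\,a\,t_\alpha,\qquad M_{ss}=3r\mu_s,
$$

with $\mu_t=Hz-b\rho/2$ and $\mu_s=Jz+w\rho$. The cubic part of (A1) is

$$
W=27\Big[\tfrac18\mu_t^3+\tfrac1{16}P_3\mu_s^3+a^2|t|^2(P_1\mu_t+P_2\mu_s)\Big].
$$

Its logarithmic divergence gives

$$
\nu_5^{-1}\frac{d(\nu_5T)}{d\tau}=-\frac{\langle W\rangle}{2\pi^2},\tag{A2}
$$

where the brackets average over $n_i$. Using $|t|^2=I_2-2(\hat R^2)_{nn}+\rho^2/2$, we have

$$
\langle\rho^2\rangle=\tfrac2{15}I_2,\qquad\langle\rho^3\rangle=\tfrac8{105}I_3,\qquad\langle|t|^2\rangle=\tfrac25I_2,\qquad\langle|t|^2\rho\rangle=-\tfrac8{35}I_3 .
$$

Collecting the coefficients of $I_3$, $3zI_2$ and $z^3$ gives (11).

### 2. Quadratic terms

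Label the loop lines 1 and 2, and the background line, of momentum $p$, by 3. Let $s_{ij}$ be the squared sine of the angle between two momenta, and $\Sigma=s_{12}+s_{13}+s_{23}$. Choose tensor polarizations even or odd under reflection in the plane of the momenta. Direct contraction gives the polarization sums of $|T|^2$:

$$
\begin{aligned}
t_1t_2t_3:&\quad b^2\big[\tfrac1{32}\Sigma^2+\tfrac18(s_{12}s_{13}+s_{12}s_{23}+s_{13}s_{23})\big],\\
t_1t_2s_3:&\quad r\big[a^2(2-2s_{12}+\tfrac14s_{12}^2)+\tfrac14ab(4-s_{12})(s_{13}+s_{23}-s_{12})+\tfrac14b^2(2-s_{12})s_{13}s_{23}\big],\\
s_1s_2t_3:&\quad\tfrac18r^2\big[w(s_{13}+s_{23})-bs_{12}\big]^2,\\
s_1s_2s_3:&\quad r^3\big(f-\tfrac12w\Sigma\big)^2 .
\end{aligned}
$$

Write $k_{1,2}=k(1\pm qx)$, with $q=p/2k$ and $|x|\le1$. The measure is $2\pi k_1k_2\,dk\,dx$. The law of sines gives

$$
s_{12}=4q^2S,\qquad s_{13}=(1-qx)^2S,\qquad s_{23}=(1+qx)^2S,\qquad S=\frac{(1-x^2)(1-q^2)}{(1-q^2x^2)^2}.
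$$

By (A1), the logarithmic part of the energy density is

$$
-N\sqrt{\nu_5}\,p^2\log\frac{\Lambda}{k_\star}\sum_{\alpha\beta}\frac{Z_{\alpha\beta}}{u_\alpha u_\beta(u_\alpha+u_\beta)} .\tag{A3}
$$

Here $Z_{\alpha\beta}$ is the coefficient of $q^2$ in

$$
\frac12\int_{-1}^1dx\,\big[1-3\xi qx+(9\xi^2-5)q^2x^2\big]|T|^2,\qquad \xi=\frac{u_\alpha-u_\beta}{u_\alpha+u_\beta}.
$$

The integrals are polynomial. Summed over tensor polarizations, they give:

| Background | Loop | $Z$ |
|---|---|---|
| $t$ | $tt$ | $\frac{18}{35}b^2$ |
| $t$ | $st$ | $\frac{4r}{105}[(99\xi^2+36\xi-43)a^2+(36\xi+60)ab+16b^2]$ |
| $t$ | $ss$ | $-\frac{4r^2}{105}w(13w+28b)$ |
| $s$ | $tt$ | $-\frac{2r}{105}Q$ |
| $s$ | $st$ | $\frac{4r^2}{105}[(9\xi^2-12\xi+47)a^2+(36-12\xi)ab+4b^2]$ |
| $s$ | $ss$ | $r^3(\frac87w^2-\frac45fw-\frac53f^2)$ |

The mixed entries have $\xi=(u-1)/(u+1)$ and are counted twice.

The tree-level energy is $\nu_5p^2/2G$ for a tensor background and $u^2\nu_5p^2/2G$ for a scalar one. For a tensor background, azimuthal averaging supplies half the sum over its two polarizations. Thus $\gamma_t$ is the sum in (A3) built from the first three rows, and $\gamma_s$ is $2/u^2$ times the sum built from the last three. This gives (9) and (10).

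## Appendix B: Existence of the fixed points

### 1. Points at $\lambda<1/3$

For $u=2.1$,

$$
P_1=0.0507903\,r,\qquad P_2=0.0146070\,r^2,\qquad P_3=0.0244852\,r^3 .
$$

Let $w\in[-0.94,-0.93]$ and $\gamma_v\in[6.6,6.9]$. By Descartes' rule, (14a) has exactly one positive root $r$.

Near $r=33$ the right-hand side of (14a) increases with $|w|$. It equals $6.55$ at $(r,w)=(32.85,-0.94)$ and $6.94$ at $(33.25,-0.93)$. Hence $32.85<r<33.25$.

Equation (14b) then gives $0.032<j<0.036$, and the right-hand side of (14c) lies in $(6.67,6.87)$. This defines a map of $[6.6,6.9]$ into its interior. The $j$-derivative of (14c) is below 25 in magnitude, and $|dj/d\gamma_v|<0.002$. The map is therefore a contraction, and its fixed point is continuous in $w$ and $u$.

On the rectangle in $(r,w)$, the function $\gamma_t$ increases in both arguments, with slopes of about $1.2$ and $12$. Its extreme corner values are $5.766$ and $6.364$, which gives the bounds used in Sec. IV A.

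### 2. Points $C_\pm$

Take $(u,\eta,\psi)$ in the box

$$
[0.0020,0.0022]\times[0.048,0.049]\times[0.31,0.33].
$$

Use these values in $\vartheta$, in the term $\frac{14}{241}\psi$, and in all terms proportional to $u\eta$. Then solve the fixed point conditions in turn:

| Equation | Result |
|---|---|
| (17b), (17e) | $\zeta\in[0.3214,0.3219]$, $\ \Gamma\in[0.5082,0.5089]$ |
| (17c) | $\eta\in[0.0482,0.0485]$ |
| (17f) | $\psi\in[0.319,0.322]$ |
| (17d) | $X\in[0.671,0.673]$ |
| $u=u_0/(X^2\zeta)$ | $u\in[0.00211,0.00214]$ |

This is a continuous map of the box into itself. Brouwer's theorem gives a solution within the tabulated intervals, and a further iteration gives (18).

## Appendix C: Power counting at $\lambda\to1^+$

### 1. Physical spectrum

On a static metric $g_{ij}$ the one-loop energy is $\frac12(\operatorname{Tr}\sqrt{\mathbb D}-\operatorname{Tr}\sqrt{\mathbb B})$ [4]. Here $\mathbb B$ is the ghost operator. The operator $\mathbb D$ is the inverse DeWitt metric times the sum of the Hessian $U$ of the potential and the gauge-fixing term.

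The Hessian annihilates pure gauge perturbations, up to terms proportional to the variation of the potential. That variation has dimension six. It enters the logarithmic divergence only once, through its trace, whose integral is proportional to the potential itself. It thus rescales the whole potential by a $v_a$-independent factor. Among the essential couplings this affects only the $v_a$-independent part of $\beta_{\mathcal G}$, which we take from (4).

With these terms dropped, the gauge block of $\mathbb D$ has the spectrum of $\mathbb B$ and cancels. Up to normalization, the remaining spectrum is that of $KU$, where

$$
K=\Pi\big[1+(r-\tfrac12)\,g\otimes g\big]\Pi
$$

and $\Pi$ is the $L^2$ projector onto transverse tensors.

Split the transverse tensors into traceless ones ($t$) and their orthogonal complement, formed by the tensors $\Pi(\phi g)$ ($s$). Then $K$ is block diagonal and $K_{tt}=1$. The identity

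$$
\int(\nabla_i\nabla_j\varphi)^2=\int\big[(\Delta\varphi)^2-R^{ij}\nabla_i\varphi\nabla_j\varphi\big]
$$

shows that $\phi\mapsto\operatorname{tr}\Pi(\phi g)$ has symbol $2-R_{nn}/k^2+\dots$. This operator is independent of all couplings. Therefore

$$
K_{ss}\simeq2r\Big(1+\frac{R_{nn}}{\varepsilon k^2}+\dots\Big).\tag{C1}
$$

Rescaling the scalar removes the prefactor. It multiplies the $tt$, $ts$ and $ss$ blocks of $U$ by factors of order $1$, $\varepsilon^{1/2}$ and $\varepsilon$.

### 2. The regime (15)

Count $\hat R\sim\varepsilon$ and $R\sim\varepsilon^{3/2}$. Every term of the potential is then of order $\varepsilon^2$. The curvature insertions of order one are:

- $\hat R/\varepsilon$ in $K_{ss}$;
- $b\hat R$ and $HR$ in $U_{tt}$;
- $\sqrt r\,H\hat R$ in $U_{ts}$;
- $rFR$ in $U_{ss}$.

All other insertions are $O(\sqrt\varepsilon)$. To check this, note that $\delta R=-\hat R^{ij}h_{ij}$ on a $t$-mode. The largest remaining terms are then $c\,\Delta R$, $H\hat R^2$, $FR^2$ in $U_{tt}$; $\sqrt r$ times $c\hat R$, $b\hat R$, $HR$, $FR\hat R$ in $U_{ts}$; and $rH\hat R$ in $U_{ss}$.

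The rescaled flow thus has a finite limit as $\varepsilon\to0$. Being rational in $\sqrt\varepsilon$, it is analytic there.

Loops with only $K$-insertions give (4). Loops with only $U$-insertions give the limit of (8)–(11). It remains to compute the mixed loops.

A mixed loop with two insertions is bilinear in $\hat R$ and $R$. The Bianchi identity reduces it to $(\nabla R)^2$, so it is suppressed by $\sqrt\varepsilon$.

For three insertions we can take a constant background. By (C1), we multiply $u^2+M_{ss}$ and $|M_{ts}|^2$ by $1+R_{nn}/\varepsilon$. Expanding the square root adds to $\langle W\rangle$ the terms

$$
\frac{u\langle R_{nn}^3\rangle}{16\,\varepsilon^3}+\frac{18\,rH^2}{35\,\varepsilon u(1+u)^2}\,I_3-\frac{rF}{120\,u\varepsilon^2}\,3zI_2 .\tag{C2}
$$

Since $105\langle R_{nn}^3\rangle=R^3+6RR_{ij}R^{ij}+8R^i_jR^j_kR^k_i$, the first term reproduces the last formula in (4). This checks the normalization of (A2) against [6].

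The second term gives the contribution $241X$ in (17d), and the third gives $-\frac{14}{241}\psi$ in (17e). Together with (3), (4) and (8)–(11), this establishes (17).

### 3. The regime (5)

For $u\to0$, represent the loop as a frequency integral of $\operatorname{Tr}\log(\omega^2+KU)$. Measure each insertion relative to the flat operators. The blocks of $U$ then carry factors $1$, $c^{-1/2}$ and $c^{-1}$.

Each line contributes $\omega_\alpha^2/(\omega^2+\omega_\alpha^2)\le1$. Its momentum derivatives are bounded by the same expression, up to constants and powers of $k$. A loop containing a scalar line is therefore at most of order $u$ times the product of its insertions.

Under (5) we have $c\propto\varepsilon^{17/224}$, and each insertion is at most $O(\varepsilon^{-1}c^{-1})$. The contribution of such loops to $\tilde\beta_{v_3}$ is

$$
O(u\,\varepsilon^{-3}c^{-3})=O(\varepsilon^{-3+139/448}).
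$$

Purely tensor loops are polynomial in $v_a$ with bounded coefficients. By (8), (9) and (11), they give $-Nv_3^3/7+O(\varepsilon^{-2})$. This is the estimate used in Sec. VII A.
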